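\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}

\title{The distribution of cross intersections of two large families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\calA,\calB$ be families of subsets of an $n$-element set. If all
the intersections $A\cap B$, with $A\in\calA$ and $B\in\calB$, have the
same size, then $|\calA||\calB|\le 2^n$ by a theorem of Frankl and
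R\"odl, and Alon and Lubetzky found the exact maximum when this size is
large. For bigger families, one asks how concentrated $|A\cap B|$ can
be. This question underlies the Daykin-Erd\H{o}s problem and the lower
bounds for the Gap-Hamming problem.

We answer it asymptotically. For every $r\le n/2$, among all pairs with
$|\calA||\calB|\ge\binom{n}{\lfloor n/2\rfloor}\binom nr$, the two
complete layers of these sizes maximize, up to a factor of $1+o(1)$, the
proportion of intersections that fall in a set of $s$ values. This holds
uniformly in $r$ and $s$. We also prove sharp Littlewood-Offord bounds
for $\sum w_ix_iy_i$ with arbitrary nonzero real coefficients, removing
a logarithmic factor from a theorem of Rao and Yehudayoff. As an
application, we determine the asymptotic trade-off between communication
and success probability in computing $|A\cap B|$.
\end{abstract}

\section{Introduction}\label{sec::intro}
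Let $\calA,\calB$ be nonempty families of subsets of $[n]$, and let $L$
be a finite set of integers. Write $\rho_L(\calA,\calB)$ for the
proportion of pairs $(A,B)\in\calA\times\calB$ with $|A\cap B|\in L$.
The pair $(\calA,\calB)$ is $L$-cross-intersecting if
$\rho_L(\calA,\calB)=1$. Our subject is the largest possible value of
$\rho_L(\calA,\calB)$, given $|L|$ and $|\calA||\calB|$.

The case $\rho_L=1$ has a long history. For $L=\{\ell\}$, Frankl and
R\"odl \cite{FR} proved that $|\calA||\calB|\le2^n$. Ahlswede, Cai and
Zhang \cite{ACZ} conjectured that the maximum is
$\binom{2\ell}{\ell}2^{n-2\ell}$. Alon and Lubetzky \cite{AL} proved this
for large $\ell$, and asked for tight bounds when several sizes are
allowed. For $|L|=s$, Sgall \cite{Sgall}, motivated by communication
complexity, showed that $|\calA||\calB|=O_s(n^{s-1}2^n)$. Keevash and
Sudakov \cite{KS} obtained the sharp bound $2^n\sum_{i<s}\binom ni$ for
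large $n$.

These arguments use the restriction on every pair, and less is known
when it holds only for a proportion of the pairs. Lindsey's Lemma (see
\cite{CG}) gives $\rho_{\{\ell\}}\le\frac12+o(1)$ once
$|\calA||\calB|/2^n\to\infty$. Daykin and Erd\H{o}s conjectured, and Alon
and Frankl \cite{AF} proved, that in a family of size $2^{(1/2+\delta)n}$
only a vanishing proportion of the pairs are disjoint. Hunter,
Milojevi\'c, Sudakov and Tomon \cite{HMST} found the optimal dependence
in this problem, and proved the analogue of the conjecture for nonzero
intersection sizes. In their work on the Gap-Hamming problem, Chakrabarti
and Regev \cite{CR} showed that the Hamming distance between two families
of size $2^{(1-c)n}$ is not concentrated in a window of width $c\sqrt n$.
The work closest to ours is that of Rao and Yehudayoff \cite{RY,RY2}.
They proved that if $|\calA||\calB|\ge2^{(1+\delta)n}$, then each value
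of the inner product has probability $O_\delta(1/\sqrt n)$.

A natural candidate for an extremal pair consists of two complete layers,
$\calA=\binom{[n]}{\lfloor n/2\rfloor}$ and $\calB=\binom{[n]}{r}$. Here
$|A\cap B|$ is hypergeometric. Let $\mu_s(n,r)$ be the sum of the $s$
largest of the probabilities
$\binom{\lfloor n/2\rfloor}{j}\binom{\lceil n/2\rceil}{r-j}/\binom nr$.
Our main theorem states that this pair is asymptotically extremal for all
$r$ and $s$ at once.

\begin{theorem}\label{thm-1}
For every $\epsilon>0$ there is an $n_0$ such that the following holds
for all $n\ge n_0$ and $0\le r\le n/2$. If $\calA,\calB\subset2^{[n]}$
satisfy $|\calA||\calB|\ge\binom{n}{\lfloor n/2\rfloor}\binom nr$, then
every nonempty finite set $L$ of integers satisfies
$$\rho_L(\calA,\calB)\le(1+\epsilon)\,\mu_{|L|}(n,r)~.$$
\end{theorem}

As $r$ varies, the product ranges from order $2^n/\sqrt n$ to order
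$4^n/n$. For fixed $r$, the quantity $\mu_s(n,r)$ tends to $\beta_s(r)$,
the sum of the $s$ largest binomial coefficients $\binom rj$ divided by
$2^r$. When $r\to\infty$, Stirling's formula gives
\begin{equation}\label{eq-mu}
\mu_s(n,r)=(1+o(1))\Pr\Big[|\calN|\le\frac{s}{2\sigma}\Big]~,
\qquad\mbox{where }\ \sigma^2=\frac{r(n-r)}{4n}~,
\end{equation}
uniformly in $s\ge1$ and $n\ge2r$. Here $\calN$ is a standard Gaussian.

The next two theorems allow arbitrary coefficients. Let $X,Y\in\{0,1\}^n$
be the characteristic vectors of independent uniformly random members of
$\calA$ and $\calB$, and let
\begin{equation}\label{eq-Z}
Z=u(X)+v(Y)+\sum_{i=1}^n w_iX_iY_i~,
\end{equation}
where $w_1,\ldots,w_n$ are nonzero reals and $u,v$ are arbitrary real
functions.

\begin{theorem}\label{thm-poly}
For all $r,s\ge1$ and $\epsilon>0$ there is a $K=K(r,s,\epsilon)$ such
that if $|\calA||\calB|\ge Kn^{r-1}2^n$, then every set $L$ of at most
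$s$ reals satisfies $\Pr[Z\in L]\le\beta_s(r)+\epsilon$.
\end{theorem}

\begin{theorem}\label{thm-point}
For every $\epsilon>0$ there is an $r_0=r_0(\epsilon)$ such that if
$r_0\le r\le n/2$ and $|\calA||\calB|\ge\binom nr2^n/n$, then every real
$z$ satisfies
$$\Pr[Z=z]\le(1+\epsilon)\sqrt{\frac{2n}{\pi r(n-r)}}
=\frac{1+\epsilon}{\sigma\sqrt{2\pi}}~.$$
\end{theorem}

Both bounds are sharp. For the second, take the two layers. For the
first, the pair $\calA=2^{[n]}$, $\calB=\binom{[n]}r$ attains
$\beta_s(r)$, so this is the limit of the maximum throughout the range
$n^{r-1}2^n\ll|\calA||\calB|\le\binom nr2^n$. Thus Erd\H{o}s's bound in
the Littlewood-Offord Lemma reappears, with each factor of $n$ in
$|\calA||\calB|$ playing the part of one random sign.

For general coefficients and $|\calA||\calB|\ge2^{(1+\delta)n}$, Rao and
Yehudayoff \cite{RY} proved a bound of $O_\delta(\sqrt{\log n/n})$, and
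expected the logarithm to be unnecessary. Theorem \ref{thm-point} removes
it and gives the best constant.

We record two consequences. The first concerns the question of \cite{AL}
on several allowed sizes. It shows that the exponent $s-1$ in Sgall's
bound can be replaced by one that depends on the longest run in $L$, a
parameter studied by Mubayi and R\"odl \cite{MR}.

\begin{corollary}\label{cor-runs}
Let $|L|\le s$, and suppose that the longest run of consecutive integers
in $L\subset\{0,1,2,\ldots\}$ has length $t\ge1$. Then every
$L$-cross-intersecting pair satisfies $|\calA||\calB|\le K(s)n^{t-1}2^n$.
For each fixed $L$ this is the right order of magnitude.
\end{corollary}

For the second, suppose that Alice and Bob hold independent uniformly
random sets $A,B\subset[n]$. They exchange at most $k$ bits, and then Bob
guesses $|A\cap B|$. Let $\mathrm{suc}(n,k)$ be the largest possible
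probability of a correct guess.

\begin{corollary}\label{cor-comm}
Let $n\to\infty$.
\begin{enumerate}
\item If $r\ge1$ is fixed, $(n-k)-(r-1)\log n\to\infty$ and
$r\log n-(n-k)\to\infty$, then
$\mathrm{suc}(n,k)\to\binom r{\lfloor r/2\rfloor}2^{-r}$.
\item If $k=n-\log\binom nr+O(1)$, where $r\to\infty$ and $r\le cn$ for a
fixed $c<\frac12$, then
$\mathrm{suc}(n,k)=(1+o(1))\sqrt{2n/(\pi r(n-r))}$.
\end{enumerate}
In both cases a single message from Alice is asymptotically optimal.
\end{corollary}

The proofs reveal $X$ and $Y$ in opposite orders, an idea that we take
from \cite{RY}. The sharp bounds require three further steps: an
asymptotically exact lower bound on the resulting conditional variances,
the extraction of an independent Gaussian summand from $|A\cap B|$ when
$r$ is large, and the extraction of $r$ independent coin flips when $r$
is bounded.

Section \ref{sec::prelim} sets up the notation and proves the variance
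bound. Section \ref{sec::point} proves Theorem \ref{thm-point}. In
Section \ref{sec::main} the remaining results are reduced to Lemmas
\ref{lem-large} and \ref{lem-bounded}, which are proved in Sections
\ref{sec::large} and \ref{sec::bounded}. Open problems are collected in
Section \ref{sec::concluding}.

We write $\log$ for the logarithm in base 2 and $\ln$ for the natural
logarithm.

\section{Preliminary entropy estimates}\label{sec::prelim}
\subsection{Opposite orders and two standard lemmas}
Write $X_{>i}=(X_{i+1},\ldots,X_n)$, and define $X_{\ge i}$, $Y_{<i}$,
$Y_{\le i}$ similarly. Put
$$p_i=\Pr[X_i=1\mid X_{>i}]~,\qquad q_i=\Pr[Y_i=1\mid Y_{<i}]~,$$
$$a_i=p_i(1-p_i)~,\qquad b_i=q_i(1-q_i)~,\qquad V=\sum_{i=1}^na_ib_i~.$$
Let $\calF_i$ be the $\sigma$-algebra generated by $(X_{>i},Y_{<i})$.
Given $\calF_i$, the vectors $X$ and $Y$ are still independent.

We use two filtrations. The \emph{$X$-process} reveals $Y$ and then
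$X_n,\ldots,X_1$. The \emph{$Y$-process} reveals $X$ and then
$Y_1,\ldots,Y_n$. In both, an $\calF_i$-measurable quantity is known just
before coordinate $i$ is revealed. Exchanging $X$ with $Y$ and reversing
the coordinates exchanges the two processes. Conditional expectations
given null events are taken to be $0$.

We will repeatedly use the following case of the Cauchy-Schwarz
inequality:
\begin{equation}\label{eq-cs}
qx^2+(1-q)y^2\ge q(1-q)(x+y)^2\qquad(0\le q\le1)~.
\end{equation}

\begin{lemma}[Erd\H{o}s \cite{Erdos}]\label{lem-erdos}
If $w_1,\ldots,w_r$ are nonzero reals, then at most $\beta_s(r)2^r$ of
their $2^r$ sub-sums lie in any given set of $s$ reals.
\end{lemma}

\begin{lemma}\label{lem-mart}
Let $D_1,\ldots,D_n\in[0,\kappa]$ be adapted to a filtration, and let
$\bar D_i$ be a predictable lower bound on the conditional expectation of
$D_i$. For $0<\eta<1$ and $t>0$,
$$\Pr\Big[\sum D_i<(1-\eta)\sum\bar D_i-t\Big]\le e^{-\eta t/\kappa}~.$$
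\end{lemma}
\begin{proof}
For $0\le x\le\eta$ we have $e^{-x}\le1-(1-\eta)x$. Therefore
$\exp\big(\frac\eta\kappa\sum_{j\le i}((1-\eta)\bar D_j-D_j)\big)$ is a
supermartingale, and Markov's inequality applies.
\end{proof}

\subsection{A lower bound on the conditional variances}
For $0<\lambda\le\frac12$, consider the R\'enyi entropy
$$R(p)=\frac1\lambda\ln\big(p^{1-\lambda}+(1-p)^{1-\lambda}\big)~,$$
and define $\Phi:[0,1]\to[0,\ln2]$ by $R(p)=\Phi(4p(1-p))$.

\begin{lemma}\label{lem-Phi}
The function $\Phi$ is increasing and concave, and
$\Phi(x)+\Phi(y)\le\ln2+\Phi(xy)$. If $x=4p(1-p)$ with $0<p\le\frac12$,
then $x\Phi'(x)\ge\frac16p\ln(1/p)$.
\end{lemma}
\begin{proof}
Let $\alpha=1-\lambda$ and $t=\frac12\ln\frac{1-p}p\ge0$. Then
$x=1/\cosh^2t$ and
$\lambda\Phi(x)=\lambda\ln2+\ln\cosh\alpha t-\alpha\ln\cosh t$.
Differentiation gives
$$x\Phi'(x)=\frac{\alpha}{2\lambda}\cdot\frac{\sinh\lambda t}{\sinh t}
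\cdot\frac1{\cosh\alpha t}~,\qquad
\Phi'(x)=\frac\alpha2\cdot\frac{\sinh\lambda t}{\lambda t}\cdot
\frac t{\tanh t}\cdot\frac{\cosh t}{\cosh\alpha t}~.$$
The second expression is positive and increases with $t$, so $\Phi$ is
increasing and concave. The first decreases with $t$, so $\Phi$ is a
convex function of $\ln x$. Hence $\Phi(x)-\Phi(xy)\le\Phi(1)-\Phi(y)$,
where $\Phi(1)=\ln2$. Finally, $x\ge2p$, and the second expression gives
$\Phi'(x)\ge\frac14\max\{1,t\}\ge\frac1{12}\ln(1/p)$.
\end{proof}

Let $\pi_i$ equal $p_i$ if $X_i=1$ and $1-p_i$ otherwise. Then
\begin{equation}\label{eq-pi}
\prod_i\pi_i=\frac1{|\calA|}\qquad\mbox{and}\qquad
\E[\pi_i^{-\lambda}\mid X_{>i}]=e^{\lambda R(p_i)}~.
\end{equation}

\begin{proposition}\label{prop-V}
For every $0<\eta<1$ there is an $r_0$ such that if $r_0\le r\le n/2$ and
$|\calA||\calB|\ge\binom nr2^n/n$, then
$\Pr[V<(1-\eta)\sigma^2]\le\exp(-\eta^2r/864)$.
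\end{proposition}
\begin{proof}
Put $\gamma=r/n$, $\Lambda=\ln(1/\gamma)$ and $\lambda=\eta/(36\Lambda)$.
By \eqref{eq-pi}, its analogue for $Y$, and independence, the variable
$$\Delta=\ln(|\calA||\calB|)-\sum_i\big(R(p_i)+R(q_i)\big)$$
satisfies $\E e^{\lambda\Delta}=1$.

Let $x=4\gamma(1-\gamma)=16\sigma^2/n$. If $V<(1-\eta)\sigma^2$, then
Lemma \ref{lem-Phi} gives
$$\frac1n\sum_i\big(R(p_i)+R(q_i)\big)-\ln2\le\Phi\Big(\frac{16V}n\Big)
\le\Phi(x)-\eta x\Phi'(x)\le R(\gamma)-\frac{\eta\gamma\Lambda}6~.$$
To estimate $R(\gamma)$, let $\xi$ equal $\Lambda$ with probability
$\gamma$ and $-\ln(1-\gamma)$ otherwise, so that
$e^{\lambda R(\gamma)}=\E e^{\lambda\xi}$. We have $0\le\xi\le\Lambda$,
and $H=\E\xi$ is at most $\gamma\Lambda+\gamma\le3\gamma\Lambda$. Since
$e^y\le1+y+y^2$ on $[0,1]$,
$$R(\gamma)\le H+\lambda\Lambda H\le H+\eta\gamma\Lambda/12~.$$
Also $\binom nr\ge e^{nH}/(n+1)$. Altogether, $V<(1-\eta)\sigma^2$ implies
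$$\Delta\ge\eta r\Lambda/12-2\ln(n+1)\ge\eta r\Lambda/24~.$$
The last step holds for large $r$, because $\ln(n+1)\le\Lambda+\ln(2r)$
and $\Lambda\ge\ln2$. Markov's inequality completes the proof.
\end{proof}

\section{An upper bound for a single value}\label{sec::point}
In this section we prove Theorem \ref{thm-point}. Let $Z$ be as in
\eqref{eq-Z}. Let $\Gamma$ be the subgroup of $\mathbb R$ generated by
$z$, the $w_i$, and the values of $u$ and $v$. Given a character $\chi$
of $\Gamma$, write $\chi(w_i)=e^{\ii\theta_i}$ and define
$$M_i=\E[\chi(Z)\mid X_{>i},Y]\qquad(0\le i\le n)~.$$
This is a martingale in the $X$-process, and $|M_0|=1$. Suppressing the
index $i$, let
\begin{equation}\label{eq-F}
F_e=\E\Big[\chi\Big(u(X)+\sum_{j<i}w_jX_jY_j\Big)\;\Big|\;
\calF_i,\ X_i=e\Big]\qquad(e=0,1)~.
\end{equation}
The numbers $F_0,F_1$ are $\calF_i$-measurable, and
$$|M_{i-1}|=|F_{X_i}|~,\qquad
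|M_i|=\big|p_ie^{\ii\theta_iY_i}F_1+(1-p_i)F_0\big|~.$$

The product formula in the next proof, and the use of a moment slightly
above $1$, follow \cite{RY}. The new feature is that the exponent in the
bound loses only a factor of $(1-\eta)^2$, however small $\nu$ is.

\begin{lemma}\label{lem-fourier}
Let $0<\eta,\nu<1$, let $\kappa=\nu\eta^2/2$, and put
$\psi(\theta)=\min\{1-\cos\theta,\kappa\}$. Then
$$\E|M_n|^{1+\nu}\le
e^\eta\,\E\exp\Big(-(1-\eta)^2\sum_ia_ib_i\psi(\theta_i)\Big)+e^{-2/\nu}~.$$
\end{lemma}
\begin{proof}
Define
$$\omega_i=\frac{|M_i|^{1+\nu}}{p_i|F_1|^{1+\nu}+(1-p_i)|F_0|^{1+\nu}}~,$$
with $\omega_i=0$ if the denominator vanishes. The denominator equals
$\E[|M_{i-1}|^{1+\nu}\mid X_{>i},Y]$, and $\omega_i$ is determined by
$(X_{>i},Y)$. By induction, $\E|M_n|^{1+\nu}=\E\prod_i\omega_i$.

Let $\phi_i$ be the argument of $F_1\overline{F_0}$, or $0$ if this
product vanishes, and let $D_i=a_i\psi(\phi_i+\theta_iY_i)$. We claim that
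\begin{equation}\label{eq-omega}
\omega_i\le1-(1-\eta)D_i~.
\end{equation}
This is clear if $a_i=0$ or $F_0=F_1=0$. Otherwise, rescale so that
$\max\{|F_0|,|F_1|\}=1$, and put $m=p_i|F_1|+(1-p_i)|F_0|\le1$. Then
$\omega_i$ is the product of the two numbers
$$\Big(\frac{|M_i|}m\Big)^{1+\nu}\qquad\mbox{and}\qquad
\frac{m^{1+\nu}}{p_i|F_1|^{1+\nu}+(1-p_i)|F_0|^{1+\nu}}~,$$
both of which are at most $1$. There are two cases.
\begin{itemize}
\item $\min\{|F_0|,|F_1|\}\ge1-\eta$. Since
$|M_i|^2=m^2-2a_i|F_0||F_1|(1-\cos(\phi_i+\theta_iY_i))$, the first
number is at most $1-(1-\eta)a_i(1-\cos(\phi_i+\theta_iY_i))$.
\item $\min\{|F_0|,|F_1|\}<1-\eta$. The second derivative of $t^{1+\nu}$
is at least $\nu$ on $(0,1]$. So the denominator of the second number,
which is at most $1$, exceeds the numerator by at least
$\frac\nu2a_i\eta^2$. The second number is thus at most $1-a_i\kappa$.
\end{itemize}
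This proves \eqref{eq-omega}.

The function $\sqrt\psi$ is even and subadditive, being a truncation of
$|1-e^{\ii\theta}|/\sqrt2$. As $\phi_i$ is $\calF_i$-measurable,
\eqref{eq-cs} gives
$$\E[D_i\mid X,Y_{<i}]
=a_i\big(q_i\psi(\phi_i+\theta_i)+(1-q_i)\psi(\phi_i)\big)
\ge a_ib_i\psi(\theta_i)~.$$
Apply Lemma \ref{lem-mart} in the $Y$-process, with $t=\eta$. Outside an
event of probability $e^{-2/\nu}$ we have
$\sum D_i\ge(1-\eta)\sum a_ib_i\psi(\theta_i)-\eta$. Since
$\prod\omega_i\le\exp(-(1-\eta)\sum D_i)\le1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-point}]
Fix a small $\eta>0$, and put $c=(1-\eta)^3$ and $\nu=1/\sigma$. We let
$r\to\infty$, noting that $r/8\le\sigma^2\le r/4$. All estimates are
uniform in the other data.

The group $\Gamma$ is isomorphic to some $\mathbb Z^d$. Choose $\chi$
according to Haar measure on its dual. Each $\theta_i$ is then uniform
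modulo $2\pi$, and Fourier inversion gives
$\Pr[Z=z]\le\E_\chi\E|M_n|$.

If $V\ge(1-\eta)\sigma^2$, then by convexity
$$\exp\Big(-(1-\eta)^2\sum_ia_ib_i\psi(\theta_i)\Big)\le
\sum_i\frac{a_ib_i}V\,e^{-c\sigma^2\psi(\theta_i)}~.$$
The weights $a_ib_i/V$ do not depend on $\chi$. Hence the average of the
right hand side over $\chi$ is at most
$$\frac1{2\pi}\int_{-\pi}^{\pi}e^{-c\sigma^2(1-\cos\theta)}\,d\theta
+e^{-c\sigma^2\kappa}=\frac{1+o(1)}{\sigma\sqrt{2\pi c}}~.$$
By Proposition \ref{prop-V}, Lemma \ref{lem-fourier} and Jensen's
inequality,
$$\Pr[Z=z]^{1+\nu}\le\frac{e^\eta+o(1)}{\sigma\sqrt{2\pi c}}~.$$
Since $\sigma^\nu\to1$ and $\eta$ is arbitrary, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm-1} and two lemmas}\label{sec::main}
The following lemma, proved in Section \ref{sec::large}, treats large $r$.

\begin{lemma}\label{lem-large}
For every $\epsilon>0$ there is an $r_0$ such that if $r_0\le r\le n/2$
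and $|\calA||\calB|\ge\binom nr2^n/n$, then every finite
$L\subset\mathbb Z$ satisfies
$\rho_L(\calA,\calB)\le(1+\epsilon)\Pr[|\calN|\le|L|/(2\sigma)]$.
\end{lemma}

Bounded $r$ is treated by the next lemma, proved in Section
\ref{sec::bounded}. It transfers to $Z$ any bound that holds for $r$ fair
coins.

\begin{lemma}\label{lem-bounded}
For all $r,s\ge1$ and $\epsilon>0$ there is a $K$ with the following
property. Let $Z$ be as in \eqref{eq-Z}, let $L$ be a set of at most $s$
reals, and let $Q\ge0$. Suppose that
$\Pr[z+\sum_{i\in I}w_i\xi_i\in L]\le Q$ for all $z\in\mathbb R$ and all
$I\subset[n]$ of size $r$, where the $\xi_i$ are independent fair bits.
If $|\calA||\calB|\ge Kn^{r-1}2^n$, then $\Pr[Z\in L]\le Q+\epsilon$.
\end{lemma}

Theorem \ref{thm-poly} is immediate from Lemmas \ref{lem-bounded} and
\ref{lem-erdos}.

\begin{proof}[Proof of Theorem \ref{thm-1}]
Let $s=|L|$. As $\binom n{\lfloor n/2\rfloor}\ge2^n/n$ for $n\ge2$, Lemma
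\ref{lem-large} and \eqref{eq-mu} prove the theorem for all $r$ above
some $r_1(\epsilon)$. If $s>r$, then $\mu_s(n,r)=1$ and there is nothing
to prove. This leaves finitely many pairs $(r,s)$ with $1\le s\le r$. For
each of them $|\calA||\calB|=\Omega(n^{r-1/2}2^n)$ and
$\mu_s(n,r)\to\beta_s(r)>0$, so Theorem \ref{thm-poly} applies for large
$n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-runs}]
Every translate of $\{0,\ldots,t\}$ has a point outside $L$. Apply Lemma
\ref{lem-bounded} to $Z=\sum X_iY_i$ with $r=t$, $Q=1-2^{-t}$ and
$\epsilon=2^{-t-1}$, and recall that $t\le s$. For the lower bound,
suppose that $\ell,\ldots,\ell+t-1\in L$. Let $\calB$ consist of all
supersets of $[\ell]$, and $\calA$ of those of size $\ell+t-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-comm}]
We may fix any random coins. The protocol then partitions the inputs into
at most $2^k$ rectangles $\calA\times\calB$, and on each of them Bob's
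guess is a function $-v(Y)$ of his input. In the first case, the
rectangles of size less than $Kn^{r-1}2^n$ cover a proportion $o(1)$ of
the inputs, for any fixed $K$. In the second, those of size less than
$\binom nr2^n/n$ cover a proportion $O(1/n)$. The upper bounds follow by
applying Theorems \ref{thm-poly} and \ref{thm-point} to
$v(Y)+\sum X_iY_i$ on the other rectangles.

For the lower bounds we use a random covering code. The players share a
list of $\lceil m2^n/\binom nr\rceil$ independent uniformly random sets,
where $m\to\infty$ slowly. With probability at least $1-e^{-m}$, the list
contains a set $C$ with $|A\triangle C|=r$. Alice sends the index of the
first such $C$, together with $|C\setminus A|$. Now
$$|A\cap B|=|C\cap B|-|C\setminus A|+|(A\triangle C)\cap(B\triangle C)|~,$$
and $A\triangle C$ is a uniformly random $r$-set, independent of $(B,C)$.
With high probability $|B\triangle C|=(\frac12+o(1))n$. By guessing the
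mode of the last term, Bob thus succeeds with probability
$(1+o(1))\mu_1(n,r)$.

The message has $n-\log\binom nr+\log(r+1)+\log m+O(1)$ bits. In the
first case this is at most $k$. In the second, it is at most $k$ once $r$
is replaced by $\lceil(1+\epsilon)r\rceil$, for any small fixed
$\epsilon>0$.
\end{proof}

\section{Proof of Lemma \ref{lem-large}}\label{sec::large}
In this section $Z=\sum X_iY_i$. Put
$$J_i=(X_i-p_i)(Y_i-q_i)~,\qquad Z^0=Z-\sum_iJ_i~,\qquad W=\sum_iJ_i^2~.$$
The next claim, valid for all pairs of families, shows that at low
frequencies $Z$ behaves like $Z^0+\sqrt W\calN$, with $\calN$ independent
of $(X,Y)$. Its proof is a Lindeberg replacement. As in McLeish's
martingale central limit theorem \cite{McLeish}, it is convenient to use
the actual squares $J_i^2$ rather than their conditional means.

\begin{claim}\label{clm-gauss}
If $|\theta|\le1$, then
$\big|\E e^{\ii\theta Z}-\E e^{\ii\theta Z^0-\theta^2W/2}\big|\le3|\theta|$.
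\end{claim}
\begin{proof}
Note that $X_iY_i-J_i=q_iX_i+p_iY_i-p_iq_i$. Let
$$g_i=e^{\ii\theta X_iY_i}~,\qquad
h_i=e^{\ii\theta(q_iX_i+p_iY_i-p_iq_i)}\,e^{-\theta^2J_i^2/2}~.$$
The difference to be bounded is
\begin{equation}\label{eq-hybrid}
\sum_i\E\Big[(g_i-h_i)\prod_{j<i}g_j\prod_{j>i}h_j\Big]~.
\end{equation}
For $|t|\le1$ we have
$|e^{\ii t}-e^{-t^2/2}-\ii t|\le|t|^3/3\le|t|(1-e^{-t^2/2})$. Taking
$t=\theta J_i$, we see that $g_i-h_i$ differs from
$\ii\theta J_ie^{\ii\theta(q_iX_i+p_iY_i-p_iq_i)}$ by at most
$|\theta|(1-|h_i|)$. These errors contribute at most $|\theta|$ to
\eqref{eq-hybrid}, because $\sum_i(1-|h_i|)\prod_{j>i}|h_j|\le1$.

We turn to the main terms. Given $\calF_i$, the product
$\prod_{j<i}g_j$ is a function of $X$, and $\prod_{j>i}h_j$ is a function
of $Y$. Let $F_0,F_1$ be as in \eqref{eq-F} with
$\chi(y)=e^{\ii\theta y}$, and put
$$G_e=\E\Big[\prod_{j>i}h_j\;\Big|\;\calF_i,\ Y_i=e\Big]~,\qquad
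F'_i=e^{\ii\theta q_i}F_1-F_0~,\qquad G'_i=e^{\ii\theta p_i}G_1-G_0~.$$
By conditional independence, the conditional expectation of the $i$-th
main term given $\calF_i$ has absolute value $|\theta|a_ib_i|F'_i||G'_i|$.
We will show that
\begin{equation}\label{eq-two-energies}
\E\sum_ia_ib_i|F'_i|^2\le4\qquad\mbox{and}\qquad\E\sum_ib_i|G'_i|^2\le3~.
\end{equation}
Since $a_i\le\frac14$, the Cauchy-Schwarz inequality then bounds the main
terms by $\sqrt3|\theta|$ in total, which proves the claim.

The increments of the martingale $M_i$ are orthogonal, so
$\E\sum_ia_i|e^{\ii\theta Y_i}F_1-F_0|^2\le1$. By \eqref{eq-cs}, it
follows that $\E\sum_ia_ib_iE_i^2\le1$, where
$E_i=|e^{\ii\theta}F_1-F_0|+|F_1-F_0|$. Moreover,
$$|F'_i|\le|F_1-F_0|+|e^{\ii\theta}F_1-F_1|\le2E_i~.$$
This gives the first bound in \eqref{eq-two-energies}.

For the second, let $M'_i=\E[\prod_{j>i}h_j\mid X,Y_{\le i}]=G_{Y_i}$,
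and let $h^{(e)}$ be the value of $h_i$ when $Y_i=e$. Since
$M'_{i-1}=\E[h_iM'_i\mid X,Y_{<i}]$,
$$\E|M'_i|^2-\E|M'_{i-1}|^2=
\E\Big[b_i\big|h^{(1)}G_1-h^{(0)}G_0\big|^2+(1-|h_i|^2)|M'_i|^2\Big]~.$$
The arguments of $h^{(1)}$ and $h^{(0)}$ differ by $\theta p_i$, hence
$$|G'_i|\le\big|h^{(1)}G_1-h^{(0)}G_0\big|+\sum_{e=0,1}(1-|h^{(e)}|)|G_e|~.$$
Square this, and use $(1-|h|)^2\le1-|h|^2$ and $b_i\le\min\{q_i,1-q_i\}$.
We obtain $\E\,b_i|G'_i|^2\le3(\E|M'_i|^2-\E|M'_{i-1}|^2)$. Summing over
$i$ completes the proof.
\end{proof}

We now prove the lemma. Fix a small $\eta>0$ and let $r\to\infty$. Apply
Lemma \ref{lem-mart} twice, with $\kappa=1$ and $t=\sigma$: first to
$J_i^2$ in the $X$-process, and then to $a_i(Y_i-q_i)^2$ in the
$Y$-process. It shows that $W\ge(1-\eta)^2V-2\sigma$ with probability at
least $1-2e^{-\eta\sigma}$. Put $\tau=(1-\eta)^2\sigma$. By Proposition
\ref{prop-V}, the event $\calG=\{W\ge\tau^2\}$ fails with probability
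$e^{-\Omega(\sigma)}$.

Let $\varphi(z)$ be the expectation of $\mathbf 1_\calG$ times the
density at $z$ of a Gaussian with mean $Z^0$ and variance $W$. For an
integer $z$,
\begin{align*}
\Pr[Z=z]&=\frac1{2\pi}\int_{-\pi}^\pi e^{-\ii\theta z}\,\E e^{\ii\theta Z}\,d\theta~,\\
\varphi(z)&=\frac1{2\pi}\int_{-\infty}^\infty e^{-\ii\theta z}\,
\E\big[\mathbf 1_\calG\,e^{\ii\theta Z^0-\theta^2W/2}\big]\,d\theta~.
\end{align*}
Let $\theta_0=(\ln\sigma)/\sigma$. On $|\theta|\le\theta_0$ the
integrands differ by $O(\theta_0)$, by Claim \ref{clm-gauss}. On
$|\theta|>\theta_0$ the second integrand is at most
$e^{-\theta^2\tau^2/2}$ in absolute value. For the first integrand, Lemma
\ref{lem-fourier} with $\nu=1/\sigma$ and Proposition \ref{prop-V} give
$$|\E e^{\ii\theta Z}|^2\le\E|M_n|^{1+\nu}\le
e^\eta e^{-(1-\eta)^3\sigma^2\psi(\theta)}+e^{-\Omega(\sigma)}~,$$
which is $\exp(-\Omega(\ln^2\sigma))$ when $\theta_0<|\theta|\le\pi$.
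Therefore, uniformly in $z$,
\begin{equation}\label{eq-local}
\Pr[Z=z]=\varphi(z)+o(1/\sigma)~.
\end{equation}

Let $s=|L|$. A Gaussian density of variance at least $\tau^2$ is
$\tau^{-2}$-Lipschitz. Its sum over $L$ thus exceeds its integral over
$L+[-\frac12,\frac12]$ by at most $s/\tau^2$. That set has measure $s$,
so the integral is at most $\Pr[|\calN|\le s/(2\tau)]$. With
\eqref{eq-local}, this yields
$$\Pr[Z\in L]\le(1-\eta)^{-2}\Pr[|\calN|\le s/(2\sigma)]+o(s/\sigma)~.$$
Choose $C$ with $(1+\epsilon)\Pr[|\calN|\le C/2]\ge1$. If $s>C\sigma$,
the lemma is trivial. If $s\le C\sigma$, then
$\Pr[|\calN|\le s/(2\sigma)]=\Omega(s/\sigma)$, and the lemma follows by
taking $\eta$ small. \qed

\section{Proof of Lemma \ref{lem-bounded}}\label{sec::bounded}
Assume that $\epsilon<1$, and set
$$\eta=\frac\epsilon{5r}~,\qquad\delta=\frac{\epsilon^2}{200s}~,\qquad
\zeta=\frac\epsilon{5s}~,\qquad V_0=\frac{12}{\zeta^4}~.$$
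Call a coordinate $i$ \emph{$X$-fair} if $|p_i-\frac12|\le\eta$ and
$\min\{q_i,1-q_i\}\le\delta$. In this case let $y_i^*$ be the more likely
value of $Y_i$ given $Y_{<i}$. Define \emph{$Y$-fair} coordinates and
$x_i^*$ symmetrically, and call all other coordinates \emph{neutral}. The
three types are mutually exclusive, and the type of $i$ is
$\calF_i$-measurable.

A \emph{surprise} is an $X$-fair coordinate with $Y_i\ne y_i^*$, or a
$Y$-fair coordinate with $X_i\ne x_i^*$. Let $N$ be the number of
surprises, and let $V^*$ be the sum of $a_ib_i$ over the neutral
coordinates.

The plan is as follows. Since the families are large, typically
$V^*>V_0$ or $N\ge r$. In the first case no single value is likely. In
the second, each surprise contributes an almost fair coin, almost
independent of the rest of $Z$.

\subsection{Counting the surprises}
\begin{claim}\label{clm-count}
If $K$ is large enough in terms of $r,s,\epsilon$, then
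$\Pr[V^*\le V_0,\ N<r]\le\epsilon/5$.
\end{claim}
\begin{proof}
Take $\lambda=\frac12$, so that $R(p_i)=\ln(1+2\sqrt{a_i})$. Let $N_X$ be
the number of surprises at $Y$-fair coordinates. At such a coordinate,
the Cauchy-Schwarz inequality gives
$$\E\big[\pi_i^{-1/2}\,n^{-\frac12\mathbf 1[X_i\ne x_i^*]}\mid X_{>i},Y\big]
\le\sqrt{1+1/n}~.$$
Using \eqref{eq-pi} at the other coordinates, and multiplying along the
$X$-process, we get
$$\E\exp\Big(\frac12\Big(\ln|\calA|-N_X\ln n
-\sum_{i\textrm{ not $Y$-fair}}R(p_i)\Big)\Big)\le\sqrt e<2~.$$
So with probability at least $1-\epsilon/10$,
$$\ln|\calA|\le N_X\ln n+\sum_{i\textrm{ not $Y$-fair}}R(p_i)+2\ln(20/\epsilon)~.$$
The symmetric statement holds for $\calB$.

Add the two inequalities. Each $X$-fair or $Y$-fair coordinate
contributes one term $R(\cdot)\le\ln2$. To treat the neutral ones, choose
$0<\delta'\le\delta/2$ with
$(1+2\sqrt{\delta'})(1+2\sqrt{1/4-\eta^2})\le2$. We claim that every
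neutral $i$ satisfies
$$R(p_i)+R(q_i)\le\ln2+a_ib_i/\delta'^2~.$$
By symmetry, assume that $a_i\ge b_i$. If $b_i>\delta'$, the claim is
trivial. Otherwise $\min\{q_i,1-q_i\}\le2b_i\le\delta$. Since $i$ is not
$X$-fair, it follows that $a_i<\frac14-\eta^2$, and the choice of
$\delta'$ gives $R(p_i)+R(q_i)\le\ln2$.

Thus, with probability at least $1-\epsilon/5$,
$$\ln(|\calA||\calB|)\le n\ln2+N\ln n+V^*/\delta'^2+4\ln(20/\epsilon)~.$$
For large $K$ this is impossible when $V^*\le V_0$ and $N\le r-1$.
\end{proof}

\subsection{An energy inequality}
Call a random variable $T$ \emph{layered} if
$T=u(X)+v(Y)+\sum_iT_i$, where $T_i$ is a function of
$(X_{\ge i},Y_{\le i})$. This notion is symmetric in the two processes,
and $Z$ is layered.

We view finitely supported measures on $\mathbb R$ as vectors in
$\ell^2(\mathbb R)$, with the counting measure, and write $S^w$ for
translation by $w$. Given a layered $T$, let $\Pi_i$ be its law given
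$(X_{>i},Y)$. Let $P_i^e$ be the law of $u(X)+\sum_{j<i}T_j$ given
$\calF_i$ and $X_i=e$. Then $P_i^0$ and $P_i^1$ are $\calF_i$-measurable,
and $\Pi_{i-1}$ is a translate of $P_i^{X_i}$.

The laws $\Pi_i$ form an $\ell^2$-valued martingale in the $X$-process,
with $\|\Pi_0\|=1$. At a coordinate where $T_i=w_iX_iY_i$, its increment
has conditional variance $a_i\|S^{w_iY_i}P_i^1-P_i^0\|^2$. Hence, if
$T_i=w_iX_iY_i$ at all coordinates of a given type, then
\begin{equation}\label{eq-energy}
\E\sum_{i\textrm{ of this type}}a_i\big\|S^{w_iY_i}P_i^1-P_i^0\big\|^2\le1~.
\end{equation}
Our first use of \eqref{eq-energy} is modeled on Nash's argument
\cite{Nash} for the decay of heat kernels.

\begin{claim}\label{clm-neutral}
Let $T$ be layered, with $T_i=w_iX_iY_i$ whenever $i$ is neutral. Then
$\Pr[T=z,\ V^*>V_0]\le2\zeta$ for every $z$.
\end{claim}
\begin{proof}
For $e=0,1$, the triangle inequality gives
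$$\|S^{w_i}P_i^e-P_i^e\|\le\|S^{w_i}P_i^1-P_i^0\|+\|P_i^1-P_i^0\|~.$$
Averaging over $Y_i$ in \eqref{eq-energy} and using \eqref{eq-cs}, we
obtain
$$\E\sum_{i\textrm{ neutral}}a_ib_i\max_e\|S^{w_i}P_i^e-P_i^e\|^2\le1~.$$
Suppose that a probability measure $P$ has mass at least $\zeta$ at a
point $y$, and let $w\ne0$. Among $y+w,\ldots,y+mw$, where
$m=\lceil2/\zeta\rceil\le3/\zeta$, some point has mass at most $\zeta/2$.
Therefore $\|S^wP-P\|^2\ge(\zeta/2)^2/m\ge\zeta^3/12$.

Let $\calG$ be the event that $\Pi_i(z)\ge\zeta$ for all $i$. By the
above, $\E[V^*\mathbf 1_\calG]\le12/\zeta^3$, so
$\Pr[\calG,\ V^*>V_0]\le\zeta$. Stopping the $X$-process when $\Pi_i(z)$
first drops below $\zeta$ shows that $\Pr[T=z,\ \calG^c]\le\zeta$.
\end{proof}

\subsection{Resampling the coins at the surprises}
Let $d_i=w_i(Y_i-y_i^*)$ if $i$ is $X$-fair, and $d_i=0$ otherwise. Let
$U_1,\ldots,U_n$ be independent uniform variables in $[0,1]$, independent
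of $(X,Y)$, and let $\xi_i=\mathbf 1[U_i\le p_i]$.

\begin{claim}\label{clm-resample}
Let $T$ be layered, with $T_i=w_iX_iY_i$ whenever $i$ is $X$-fair, and
let $T'=T+\sum_id_i(\xi_i-X_i)$. Then
$\big|\Pr[T\in L]-\Pr[T'\in L]\big|\le\sqrt{2\delta s}$.
\end{claim}
\begin{proof}
Put $T^{(i)}=T+\sum_{j>i}d_j(\xi_j-X_j)$, so that $T^{(n)}=T$ and
$T^{(0)}=T'$. Define
$$f_i(y)=\Pr\Big[y+\sum_{j>i}d_j\xi_j\in L\;\Big|\;X,Y\Big]~,\qquad
g_i(y)=f_i(y+d_i)-f_i(y)~.$$
Both functions are determined by $(X_{>i},Y)$. As $f_{i-1}=f_i+p_ig_i$
is a convex combination of two translates of $f_i$, we have
$\|f_i\|^2-\|f_{i-1}\|^2=a_i\|g_i\|^2$. Consequently,
\begin{equation}\label{eq-tele}
\sum_ia_i\|g_i\|^2\le\|f_n\|^2\le s~.
\end{equation}

With $T^\circ=T-\sum_{j\ge i}d_jX_j$, we have
$$\Pr[T^{(i)}\in L\mid X,Y]-\Pr[T^{(i-1)}\in L\mid X,Y]
=(X_i-p_i)\,g_i(T^\circ)~.$$
This vanishes if $d_i=0$. Otherwise $T_i-d_iX_i=w_iy_i^*X_i$. Given
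$(X_{>i},Y)$, the laws of $T^\circ$ under $X_i=1$ and under $X_i=0$ are
then translates, by the same amount, of $S^{w_iy_i^*}P_i^1$ and $P_i^0$.
The conditional expectation of the right hand side given $(X_{>i},Y)$ is
therefore at most $a_i\iota_i\|g_i\|$ in absolute value, where
$$\iota_i=\big\|S^{w_iy_i^*}P_i^1-P_i^0\big\|~.$$

The key point is that $\iota_i$ is $\calF_i$-measurable, so it does not
depend on whether the surprise occurs. At an $X$-fair coordinate, a
surprise has conditional probability at most $\delta$, while $Y_i=y_i^*$
has conditional probability at least $\frac12$. By \eqref{eq-energy},
$$\E\sum_{i:\,d_i\ne0}a_i\iota_i^2\le
2\delta\;\E\sum_{i\textrm{ $X$-fair},\ Y_i=y_i^*}a_i\iota_i^2\le2\delta~.$$
The claim follows from this bound, \eqref{eq-tele} and the Cauchy-Schwarz
inequality.
\end{proof}

Apply Claim \ref{clm-resample} to $Z$. For each fixed value of the $U_i$,
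the resulting variable is layered, and its terms at the $Y$-fair and
neutral coordinates are unchanged. We may thus apply the symmetric
version of the claim to it, using new uniform variables. This produces a
variable $\hat Z$ with
$$\Pr[Z\in L]\le\Pr[\hat Z\in L]+2\sqrt{2\delta s}
=\Pr[\hat Z\in L]+\epsilon/5~.$$

Given $(X,Y)$, the variable $\hat Z$ is a constant plus a sum of terms
$\pm w_i\xi_i$, one for each surprise. These bits $\xi_i$ are
independent, and their means are within $\eta$ of $\frac12$. If $N\ge r$,
condition on all but $r$ of them, and couple the remaining $r$ with fair
bits. The signs can be absorbed in the constant, so
$$\Pr[\hat Z\in L,\ N\ge r]\le Q+r\eta=Q+\epsilon/5~.$$
On the other hand, $\hat Z$ satisfies the assumption of Claim
\ref{clm-neutral} for each fixed value of the uniform variables. By that
claim and Claim \ref{clm-count},
$$\Pr[\hat Z\in L,\ N<r]\le2s\zeta+\epsilon/5=3\epsilon/5~.$$
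Altogether $\Pr[Z\in L]\le Q+\epsilon$. \qed

\section{Concluding remarks and open problems}\label{sec::concluding}
\begin{itemize}
\item Our bounds depend on $L$ only through its size or its translation
class. They do not reflect the factor $1/\sqrt\ell$ in the theorem of
Alon and Lubetzky, and they do not imply that theorem. In particular,
Corollary \ref{cor-runs} answers the question in \cite{AL} only as far as
the dependence on $n$ is concerned. It is natural to expect that in
Theorem \ref{thm-poly}, for intersection sizes with $\min L\ge\ell\ge1$,
the assumption can be weakened to
$|\calA||\calB|\ge Kn^{r-1}2^n/\sqrt\ell$.

\item Theorem \ref{thm-poly} leaves open the behavior of the maximum
when $|\calA||\calB|=cn^r2^n$ for a fixed $c>1/r!$. The pairs that come
close to the bound of Theorem \ref{thm-1} also remain to be classified.

\item Do Theorems \ref{thm-poly} and \ref{thm-point} hold for $X^TMY$,
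where $M$ is an arbitrary invertible real matrix? Our proofs rely on the
diagonal form of \eqref{eq-Z}.
\end{itemize}

\end{document}
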